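# Distribution-free rates for Fréchet means of persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner, Mileyko, Mukherjee and Harer proved a quantitative law of large numbers for local minima of the Fréchet function when the population is a finite mixture of finite persistence diagrams. We prove one for global Fréchet means of every distribution with a finite second moment $\sigma^2$. The expected excess Fréchet risk of an empirical mean is at most $C\sigma^2(\log n)^4/\sqrt n$, where $C$ is an absolute constant. The diagrams may be infinite, they need not lie in a bounded region, and the mean need not be unique. No estimator can do better than $n^{-1/2}$. For diagrams in a bounded region with bounded degree-$q$ total persistence, $q<2$, we remove the logarithms and so determine the minimax rate.

## 1. Introduction

### 1.1 Setting

Rotate the plane so that the diagonal is the horizontal axis. A point of a diagram is then $x=(u,a)$, with *position* $u=(\text{birth}+\text{death})/\sqrt2$ and *height* $a=(\text{death}-\text{birth})/\sqrt2>0$. Let $\mathcal D$ be the set of countable multisets $X$ of such points with
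$$\|X\|^2:=\sum_{(u,a)\in X}a^2<\infty .$$
We use the $L^2$-Wasserstein distance $d$ of [1]. Thus $d(X,Y)^2$ is the infimum, over partial matchings, of the sum of the squared Euclidean distances of matched pairs and the squared heights of unmatched points. The space $\mathcal D$ is separable, and finite diagrams are dense in it.

Let $X,X_1,\dots,X_n$ be independent with law $\rho$, and suppose $\sigma^2:=\mathbb E\|X\|^2<\infty$. Put
$$F(Y)=\mathbb E\,d(X,Y)^2,\qquad F_n(Y)=\frac1n\sum_{i=1}^n d(X_i,Y)^2,$$
and let $F^*,F_n^*$ be their infima over $\mathcal D$. Their minimizers are the *Fréchet means* and the *empirical Fréchet means*. The *excess risk* of $Y$ is $F(Y)-F^*$. In a Hilbert space this would be the squared distance to the mean.

### 1.2 Previous results

- **Finite mixtures.** Let $\rho=\frac1m\sum_i\delta_{Z_i}$ with each $Z_i$ finite, and let $Y$ be a local minimum of $F$. Turner et al. [1, Theorem 4.1] show that, with probability $1-\delta$, some local minimum $Y_n$ of $F_n$ satisfies $d(Y,Y_n)^2\le m^2F(Y)\log(m/\delta)/n$. This requires $n$ to exceed a threshold depending on $\rho$ and $\delta$. They ask for a law of large numbers beyond finite mixtures. Cao and Monod [3] obtain a rate for global means of finite mixtures that admit a "flat grouping", which is a strong separation condition.
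- **General distributions.** Divol and Lacombe [2] prove existence and consistency of Fréchet means, without a rate.
- **Geometric conditions.** Le Gouic, Paris, Rigollet and Stromme [4] obtain parametric rates in Alexandrov spaces under extendibility conditions on the geodesics leaving the mean.
- **Entropy conditions.** Ahidar-Coutrix, Le Gouic and Paris [5] bound the excess risk in totally bounded spaces. Without a variance inequality, they get order $\sqrt{D/n}$ in dimension $D$. They get order $n^{-1/D}$ when the metric entropy is of order $\epsilon^{-D}$ with $D>2$. Balls in $\mathcal D$ are not totally bounded.

Related sampling bounds for Wasserstein barycenters [6, 7] grow with the number of atoms. To our knowledge, no rate was known for general distributions on $\mathcal D$, or even on its unit ball.

### 1.3 New results

Throughout, $n\ge2$ and $\Lambda=\log(2n)$. The letters $C,c$ denote positive absolute constants that may change from line to line. Put $\bar\sigma_n=\frac1n\sum_i\|X_i\|$.

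**Theorem 1 (all distributions).** *For every $\rho$ with $\sigma<\infty$ there is a random variable $\Xi_n\ge0$ with*
$$\mathbb E\,\Xi_n\le C\sigma^2\,\frac{(\log n)^4}{\sqrt n}$$
*such that*
$$F(Y)-F^*\le F_n(Y)-F_n^*+\Xi_n\qquad\text{whenever }\|Y\|\le2\bar\sigma_n. \tag{1}$$
*In particular, every empirical Fréchet mean has excess risk at most $\Xi_n$.*

*If $\|X\|\le R$ almost surely, then with probability at least $1-\delta$ every empirical Fréchet mean has excess risk at most $CR^2\big((\log n)^4+\sqrt{\log(1/\delta)}\big)/\sqrt n$.*

Inequality (1) also covers the output $Y$ of the algorithm in [1]. Its heights are averages of matched heights, so $\|Y\|\le\bar\sigma_n$ by Minkowski's inequality. Its excess risk is therefore at most its optimization error plus $\Xi_n$.

For $0<q<2$ and $M\ge1$, let $\mathcal K_{q,M}$ be the set of diagrams in $[0,1]\times(0,1]$ with $\sum a^q\le M$. After a translation and dilation, such a class contains the diagrams of any uniformly bounded, uniformly Lipschitz family of functions in the setting of [1, Theorem 2.2].

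**Theorem 2 (no logarithms).** *If $\rho$ is concentrated on $\mathcal K_{q,M}$, then (1) holds with $\mathbb E\,\Xi_n\le C_{q,M}/\sqrt n$.*

For comparison, when $q>1$ the entropy exponent of $\mathcal K_{q,M}$ is at least $2/(2-q)$. To see this, place either no points or about $h^{1-q}$ points at each of about $1/h$ sites of height $h$, spaced $2h$ apart. So [5] gives at best $n^{-(2-q)/2}$ on this class.

**Theorem 3 (lower bounds).** *For each $n$ there are two laws $\rho_\pm$, supported on three diagrams in $[0,1]\times(0,1]$ with at most one point each, that have unique Fréchet means $Y_\pm$ and the following property. Every estimator $\widehat Y$ based on $n$ samples satisfies*
$$\max_\pm\mathbb E_\pm\big[F_\pm(\widehat Y)-F_\pm^*\big]\ge\frac1{256\sqrt n},\qquad \max_\pm\mathbb E_\pm\, d(\widehat Y,Y_\pm)\ge\frac18 .$$

Thus the rate in Theorem 2 is optimal, and the rate in Theorem 1 is optimal up to logarithms. The second inequality shows that there is no distribution-free rate in the metric $d$, which is why we use the excess risk.

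We also improve the distance bound of [1] in its own setting. The factor $m^2$ becomes $m$, and the bound holds for global means without a uniqueness assumption.

**Theorem 4 (finite mixtures).** *Let $\rho=\frac1m\sum_{i=1}^m\delta_{Z_i}$ with each $Z_i$ finite. There is $n_0(\rho)$ such that, if $n\ge n_0\log(2m/\delta)$, the following holds with probability at least $1-\delta$. For every empirical Fréchet mean $\widehat Y$ there is a Fréchet mean $Y$ with*
$$d(\widehat Y,Y)^2\le\frac{27\,mF^*}{n}\log\frac{2m}\delta .$$

### 1.4 The main inequality

For $x=(u,a)$ and $y=(v,b)$, the *gain* from matching $x$ with $y$ is
$$g(x,y)=a^2+b^2-|x-y|^2=2ab-(u-v)^2 .$$
Let $G(X,Y)$ be the supremum of the total gain over partial matchings. Then
$$d(X,Y)^2=\|X\|^2+\|Y\|^2-G(X,Y),\qquad 0\le G(X,Y)\le2\|X\|\|Y\|. \tag{2}$$
Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs. Theorems 1 and 2 rest on the fact that $G$ has the same Rademacher complexity as an inner product, up to logarithms.

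**Theorem 5.** *For all fixed $X_1,\dots,X_n\in\mathcal D$ and all $R>0$,*
$$\mathbb E\sup_{\|Y\|\le R}\Big|\sum_{i}\zeta_iG(X_i,Y)\Big|\le C\Lambda^4R\Big(\sum_i\|X_i\|^2\Big)^{1/2}.$$

Section 2 splits $G$ into scales and shows that each scale is approximately local. Section 3 shows that a diagram in a strip of width $L$ can be replaced by about $L/\epsilon$ weighted points, with error $\epsilon\|X\|\|Y\|$ against every $X$. Section 4 chains over the width and the accuracy together.

Several devices are borrowed. Subtracting a threshold from all gains is familiar from partial transport [8] and weighted matching [9]. Randomly shifted dyadic partitions come from geometric algorithms [10]. Splitting an atom while preserving its barycenter is the idea of dual quantization [11]. The empirical process tools are standard [12, 13].

## 2. Scales and locality

In this section all diagrams are finite, and $|X|$ is the number of points of $X$. For a finite bipartite graph $\Gamma$ with edge weights $g_e$, and for $t>0$, put
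$$G_t(\Gamma)=\max_{\mathcal M\text{ matching}}\sum_{e\in\mathcal M}(g_e-t),\qquad H_t(\Gamma)=G_t(\Gamma)-G_{2t}(\Gamma)\ge0 .$$
Both are additive over disjoint unions, and neither is affected by edges of weight at most $t$. For the complete bipartite graph on $X,Y$ with weights $g$, we write $G_t(X,Y)$ and $H_t(X,Y)$. Telescoping gives
$$G=\sum_{t\in2^{\mathbb Z}}H_t,\qquad G-G_t=\sum_{j\ge1}H_{2^{-j}t}. \tag{3}$$

**Lemma 6.** *Let $\Gamma'$ be obtained from $\Gamma$ by deleting a set $E$ of edges. Suppose every matching made of edges of $E$ of weight at least $t$ has at most $k$ edges. Then $|H_t(\Gamma)-H_t(\Gamma')|\le tk$.*

*Proof.* The function $\tau\mapsto G_\tau(\Gamma)$ is a maximum of finitely many affine functions. Where it is differentiable, every optimal matching has exactly $-\partial_\tau G_\tau(\Gamma)$ edges. The same holds for $\Gamma'$.

Fix $\tau\in(t,2t)$ at which both functions are differentiable, and take optimal matchings $\mathcal M,\mathcal M'$. The components of $\mathcal M\triangle\mathcal M'$ are alternating paths and cycles.

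Suppose a component contains no edge of $E$. Exchanging the two matchings along it gives matchings of $\Gamma$ and $\Gamma'$ with the same combined value. Both are therefore optimal, so their sizes have not changed. Hence this component has equally many edges from $\mathcal M$ and $\mathcal M'$.

Every other component contains an edge of $\mathcal M\cap E$, and edges of $\mathcal M$ have weight at least $\tau$. So there are at most $k$ such components. Each contributes at most $1$ to $\big||\mathcal M|-|\mathcal M'|\big|$. Integrating over $\tau\in(t,2t)$ proves the lemma. ∎

For an interval $I$, let $X_I$ consist of the points of $X$ with position in $I$. For a function $\omega\ge0$, put $\|X\|_\omega^2=\sum_{(u,a)\in X}a^2\omega(u)$.

**Lemma 7.**

(a) *Deleting $k$ points from $X$ and $Y$ changes $H_t(X,Y)$ by at most $tk$. In particular, $H_t(X,Y)\le t\min(|X|,|Y|)$.*

(b) *Let $Z\subset\mathbb Z$ cut the line into half-open intervals $I$, and let $\kappa_Z(u)=\sum_{z\in Z}(1+(u-z)^2)^{-1}$. Then*
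$$\Big|H_1(X,Y)-\sum_IH_1(X_I,Y_I)\Big|\le2\|X\|_{\kappa_Z}\|Y\|_{\kappa_Z}.$$

*Proof.* For (a), apply Lemma 6 to the edges that meet the deleted points.

For (b), apply it to the edges that join different intervals. Suppose such an edge has gain at least $1$, and let $z\in Z$ lie between $u$ and $v$. Then
$$2ab\ge1+(u-v)^2\ge\sqrt{(1+(u-z)^2)(1+(v-z)^2)},$$
so $1\le2ab\sqrt{\kappa_Z(u)\kappa_Z(v)}$. Sum this over a matching and apply Cauchy–Schwarz. ∎

## 3. Compressing a diagram

A *weighted diagram* is a finitely supported nonnegative measure $Y$ on the open half-plane. We write $|Y|$ for its mass and $\|Y\|^2=\int b^2\,dY$.

Fix a finite diagram $X$ and $\tau\ge1$. Put $w_x(y)=2ab$ and $f_x(y)=g(x,y)-\tau$, and define
$$G_\tau(X,Y)=\max_\pi\sum_{x,y}\pi(x,y)f_x(y). \tag{4}$$
Here $\pi\ge0$ ranges over plans whose marginals are at most $X$ and $Y$. For ordinary diagrams this agrees with Section 2, because the bipartite matching polytope is integral.

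Every plan satisfies $\sum\pi(x,y)w_x(y)\le2\|X\|\|Y\|$. It follows that removing a part $Y''$ of $Y$ changes $G_\tau$ by at most $2\|X\|\|Y''\|$. An optimal plan uses only pairs with $f_x(y)\ge0$, and
$$f_x(y)\ge0\quad\Longrightarrow\quad w_x(y)\ge1+(u-v)^2\ge\max(1,\,2|u-v|). \tag{5}$$

We describe $y=(v,b)$ by $(v,s)$, where $s=\log b$. We also use the coordinates $(\xi_1,\xi_2)$ defined by
$$s=\xi_1+\xi_2,\qquad v=(\xi_1-\xi_2)/2 .$$
In this section, segments, squares, lattices and convexity refer to the $\xi$ coordinates.

Write $p\preceq y$ if $|v_y-v_p|\le s_y-s_p$. If $y-p=(\delta_1,\delta_2)$ in the $\xi$ coordinates, this is equivalent to
$$\delta_1+3\delta_2\ge0\quad\text{and}\quad3\delta_1+\delta_2\ge0. \tag{6}$$

### 3.1 Dual potentials

Given $\phi\ge0$ on the support of $X$, define on the whole plane
$$\psi(y)=\max\Big(0,\ \max_x\,[f_x(y)-\phi(x)]\Big). \tag{7}$$
Call $x$ *active at $y$* if $\psi(y)=f_x(y)-\phi(x)$. In that case $f_x(y)\ge0$, so (5) applies.

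The function $\Psi=\psi+v^2$ is convex, because $v^2$ is convex and so is each $f_x+v^2=2ae^s+2uv-u^2-\tau$.

**Lemma 8.** *Let $p\preceq y$ and $p\ne y$.*

(a) *If $\psi(p)>0$, then $\psi(y)>0$.*

(b) *If $x'$ is active at $p$ and $x$ is active at $y$, then $w_{x'}(p)\le14\,w_x(y)$ and $s_y-s_p\le78\,w_x(y)$.*

*Proof.* (a) Parametrize the segment from $p$ to $y$ by $s$. Along it $|dv/ds|\le1$, so
$$\frac{df_x}{ds}\ge w_x-2|u-v|\ge w_x-1-(u-v)^2\ge f_x .$$
Thus $e^{-s}f_x$ is nondecreasing. So $f_x(p)>\phi(x)\ge0$ implies $f_x(y)>\phi(x)$.

(b) Write $x'=(u',a')$, $\ell=s_y-s_p>0$, $w'=w_{x'}(p)$ and $w=w_x(y)$. By (5), we have $w,w'\ge1$ and $|u'-u|\le\sqrt{w'}+\sqrt w+\ell$.

The function
$$f_{x'}-f_x=2(a'-a)e^s+2(u'-u)v+\text{const}$$
is at least $\phi(x')-\phi(x)$ at $p$, and at most that at $y$. Subtracting the two values gives
$$(w'-we^{-\ell})(e^\ell-1)\le2\ell\,(\sqrt{w'}+\sqrt w+\ell). \tag{8}$$
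Since $e^\ell-1\ge\max(\ell,\ell^2)$, we get
$$w'-w\le2\sqrt{w'}+2\sqrt w+2\le w'/2+6w .$$
Hence $w'\le14w$. If $\ell\ge1$, then (8) now gives
$$\ell^3/6\le w'(e^\ell-1)\le w+2\ell(5\sqrt w+\ell)\le13w\ell^2,$$
so $\ell\le78w$. If $\ell<1$, this bound is trivial. ∎

### 3.2 The compression lemma

**Lemma 9.** *Let $\eta=4^{-J}$ for an integer $J\ge1$. Let $Y\neq0$ be a weighted diagram on the lattice $\eta\mathbb Z^2$, with masses in $\mu\mathbb Z$ for some $\mu>0$. Suppose that on its support $v$ and $s$ lie in intervals of lengths $L\ge1$ and $B\ge1$. Then there is a weighted diagram $Y'$ such that:*

1. *$Y'$ lies on $\eta\mathbb Z^2$ within distance $1$ of the support of $Y$, its masses are in $\mu\eta^2\mathbb Z$, and $|Y'|=|Y|$;*
2. *$Y'$ has at most $C\eta^{-1}\big(LB+J(L+B)\log(e|Y|/\mu)\big)$ atoms;*
3. *for every finite diagram $X$ and every $\tau\ge1$,*
$$|G_\tau(X,Y')-G_\tau(X,Y)|\le CJ\eta\,\|X\|\|Y\| .$$

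*Proof.* **Construction.** Consider dyadic squares $Q=z+[0,r)^2$, with $z\in r\mathbb Z^2$ and $\eta\le r\le\sqrt\eta$. Define the two *tails* of $Q$ by
$$T_1(Q)=z+[4r,\infty)\times[0,r),\qquad T_2(Q)=z+[0,r)\times[4r,\infty).$$
Call $Q$ *light* if
$$Y(Q)\le\frac\eta r\,Y(T_j(Q))\qquad\text{for }j=1,2, \tag{9}$$
and *heavy* otherwise.

Start with the squares of side $\sqrt\eta$ that carry mass. Repeatedly divide each heavy square of side greater than $\eta$ into four. Call the final squares *leaves*.

Split each atom $y$ of $Y$ among the four corners of its leaf, using bilinear interpolation weights. Equivalently, move it to a random corner $\tilde y$ with $\mathbb E\tilde y=y$, and take the expected measure. This defines $Y'$.

The weights are multiples of $\eta^2$, so property 1 holds. An atom in a leaf of side $\eta$ is already at a corner and does not move. All other leaves are light.

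**Number of atoms.** There are at most $CLB/\eta$ initial squares. Fix $r$ and a row of squares of side $r$. List the squares in this row that violate (9) for $j=1$ as $Q^1,Q^2,\dots$, from right to left. Put $m_k=Y(T_1(Q^k))$.

The tail $T_1(Q^{k+4})$ contains both $Q^k$ and $T_1(Q^k)$. Therefore
$$m_{k+4}\ge m_k+Y(Q^k)\ge\max\big(\mu,\ (1+\eta/r)m_k\big).$$
Since $m_k\le|Y|$, the list has length at most $C(r/\eta)\log(e|Y|/\mu)$. The same holds for columns and $j=2$.

At most $C(L+B)/r$ rows and columns carry mass, and $r$ takes $J+1$ values. So there are at most $CJ(L+B)\eta^{-1}\log(e|Y|/\mu)$ heavy squares. This gives property 2.

**Lower bound in property 3.** Let $\pi$ be optimal for $G_\tau(X,Y)$, and put
$$W=\sum_{x,y}\pi(x,y)w_x(y)\le2\|X\|\|Y\|.$$
By (5), the mass of $\pi$ is at most $W$. Splitting $\pi$ in the same way as $Y$ gives a plan for $(X,Y')$. Since $f_x+v^2$ is convex,
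$$\mathbb Ef_x(\tilde y)\ge f_x(y)-\operatorname{Var}(v_{\tilde y})\ge f_x(y)-\eta .$$
Hence $G_\tau(X,Y')\ge G_\tau(X,Y)-\eta W$.

**Upper bound in property 3.** By linear programming duality for (4), there is $\phi\ge0$ such that, with $\psi$ given by (7),
$$G_\tau(X,Y)=\int\phi\,dX+\int\psi\,dY .$$
Complementary slackness gives two facts:

- if $\pi(x,y)>0$, then $x$ is active at $y$;
- if $\psi(y)>0$, then $\sum_x\pi(x,y)=Y(\{y\})$.

The pair $(\phi,\psi)$ is also dual feasible for $(X,Y')$. Hence
$$G_\tau(X,Y')-G_\tau(X,Y)\le\int\big(\mathbb E\psi(\tilde y)-\psi(y)\big)\,dY(y). \tag{10}$$

For $Q=z+[0,r)^2$, put
$$D_j(Q)=\Psi(z+2re_j)-2\Psi(z)+\Psi(z-2re_j)\ge0 .$$
Subtract from $\Psi$ a supporting affine function at $z$. The result is nonnegative and convex, vanishes at $z$, and is at most $D_j(Q)$ at $z+2re_j$. The closed square $\overline Q$ lies in the triangle with vertices $z$, $z+2re_1$ and $z+2re_2$. So for an atom $y$ in a leaf $Q$,
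$$\mathbb E\psi(\tilde y)-\psi(y)\le\mathbb E\Psi(\tilde y)-\Psi(y)\le D_1(Q)+D_2(Q). \tag{11}$$

Call $Q$ *live* if $\psi$ is positive somewhere on $\overline Q$. Only live light leaves contribute to (10).

By (6), we have $p\preceq y$ whenever $p\in\overline Q$ and $y\in T_j(Q)$. Thus, if $Q$ is live, Lemma 8(a) gives $\psi>0$ on its tails. Complementary slackness then gives
$$Y(T_j(Q))=\sum_x\sum_{y\in T_j(Q)}\pi(x,y).$$
Combining this with (9), (10) and (11), we obtain
$$G_\tau(X,Y')-G_\tau(X,Y)\le\sum_{r}\sum_{j=1}^2\frac\eta r\sum_{x,y}\pi(x,y)\sum_{\substack{Q\text{ live, of side }r\\ y\in T_j(Q)}}D_j(Q). \tag{12}$$

We claim that if $\pi(x,y)>0$, then the innermost sum is at most $Cr\,w$, where $w=w_x(y)$. Given the claim, (12) is at most $CJ\eta W$, which finishes the proof.

By symmetry take $j=1$, and assume the sum is nonempty. Its squares lie in one row. Let $z^-$ and $z^+$ be the lower left corners of the leftmost and rightmost ones. Let $\Sigma$ be the open segment from $z^--2re_1$ to $z^++2re_1$.

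The closure of the leftmost square contains a point $p$ with $\psi(p)>0$, and this point satisfies $s_y-s_p\ge|\Sigma|-2r$. Lemma 8(b) therefore gives $|\Sigma|\le80w$.

Every $p\in\Sigma$ satisfies $p\preceq y$ and $p\ne y$. Each one-sided derivative of $\psi$ along $\Sigma$ at $p$ is either $0$ or
$$\partial_1f_{x'}(p)=w_{x'}(p)+u'-v_p$$
for some $x'$ active at $p$. By (5) and Lemma 8(b), its absolute value is at most $21w$. The derivative of $v^2$ along $\Sigma$ is $v$, which varies by at most $40w$. Hence the second derivative of the convex function $\Psi|_\Sigma$ is a measure $\lambda$ of total mass at most $82w$.

Finally, $D_1(Q)\le2r\,\lambda\big((z_1-2r,z_1+2r)\big)$, and each point lies in at most four of these intervals. So the innermost sum is at most $8r\cdot82w$, as claimed. ∎

### 3.3 Nets

Call a finite diagram *moderate* if all its heights lie in $[1/(2n),\,n]$.

**Lemma 10.** *Let $I$ be an interval of length $L\in[1,n]$, let $\epsilon\in[1/n,1]$, and let $A>0$. There is a finite set $\mathcal Y$ of weighted diagrams with*
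$$\log\#\mathcal Y\le C(L+\Lambda)\Lambda^4/\epsilon$$
*and the following property. For every moderate $Y$ with positions in $I$ and $\|Y\|\le A$, some $Y'\in\mathcal Y$ satisfies*
$$|G_\tau(X,Y)-G_\tau(X,Y')|\le\frac\epsilon4\|X\|\big(\|Y\|+An^{-12}\big)$$
*for every finite diagram $X$ and every $\tau\ge1$.*

*Proof.* Let $\eta=4^{-J}$ be the largest power of $4$ not exceeding $c_0\epsilon/\Lambda$, where $c_0$ is a small absolute constant. Then $J\eta\le Cc_0\log(e/c_0)\,\epsilon$. Once $c_0$ is fixed, we also have $J\le C\Lambda$ and $1/\eta\le n^C$.

First round both $\xi$ coordinates of each point down to $\eta\mathbb Z$. This does not increase heights, and it changes $v$ and $s$ by at most $2\eta$. By (5), such a change lowers a nonnegative value $f_x(y)$ by at most $6\eta w_x(y)$. Transferring optimal plans in both directions shows that $G_\tau$ changes by at most $12\eta\|X\|\|Y\|$.

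Next round the mass at each lattice point down to a multiple of $\mu=A^2n^{-C_1}$. There are at most $n^C$ possible lattice points, and the occupied ones have height at most $n$. For a large enough absolute constant $C_1$, the removed part therefore has norm at most $\epsilon An^{-12}/8$. Moreover $|Y|\le4n^2A^2$, so $|Y|/\mu\le n^C$.

If nothing remains, take $Y'=0$. Otherwise apply Lemma 9 with $B\le C\Lambda$. For small enough $c_0$, the total error is as stated.

The result has at most $C(L+\Lambda)\Lambda^3/\epsilon$ atoms. Each atom has at most $n^C$ possible locations and masses. Let $\mathcal Y$ be the set of all possible results. ∎

## 4. Proof of Theorem 5

### 4.1 One scale

**Proposition 11.** *Let $X_1,\dots,X_n$ be moderate, and put $S^2=\sum_i\|X_i\|^2$. There is a function $U$ of the signs with $\mathbb EU^2\le C\Lambda^6S^2$ such that*
$$\Big|\sum_i\zeta_iH_1(X_i,Y)\Big|\le U\,\|Y\|\qquad\text{for every moderate }Y .$$

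*Proof.* Write $|\cdot|_2$ for the Euclidean norm on $\mathbb R^n$. For an interval $I$, put
$$\mathbf h_I(Y)=\big(H_1((X_i)_I,Y_I)\big)_{i\le n},\qquad S_I^2=\sum_i\|(X_i)_I\|^2 .$$
Let $K=\lfloor\log_2n\rfloor$ and $\mathcal E_k=2^k(2^k+\Lambda)\Lambda^4$.

**Step 1: local nets.** Let $I$ have length $2^k$, with $0\le k\le K$. We claim there is a set $\mathcal N_I\subset\mathbb R^n$ with $\log\#\mathcal N_I\le C\mathcal E_k$ such that every moderate $Y$ has an approximant $\tilde{\mathbf h}_I(Y)\in\mathcal N_I$ satisfying
$$|\mathbf h_I(Y)-\tilde{\mathbf h}_I(Y)|_2\le2^{-k}S_I\|Y_I\|. \tag{13}$$

By Lemma 7(a),
$$|\mathbf h_I(Y)|_2\le4n^2\min\big(S_I^2,\ \sqrt n\,\|Y_I\|^2\big).$$
If $\|Y_I\|\ge n^6S_I$ or $\|Y_I\|\le n^{-6}S_I$, this is at most $S_I\|Y_I\|/n$, so the approximant $0$ works. For all other $Y$, apply Lemma 10 with $A=n^6S_I$ and $\epsilon=2^{-k}$ to both terms of $H_1=G_1-G_2$. This proves the claim. The nets do not depend on the signs.

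**Step 2: telescoping.** Let $\theta$ be uniform on $\{0,\dots,2^K-1\}$. Let $\mathcal I_k$ be the partition of $\mathbb R$ into the intervals $\theta+2^k[j,j+1)$, $j\in\mathbb Z$.

For $I\in\mathcal I_0$, put $\Delta_I=\tilde{\mathbf h}_I$ and $\omega_I=\mathbf 1_I$. For $I\in\mathcal I_k$ with $k\ge1$, let $I',I''$ be its halves and $z_I$ its midpoint, and put
$$\Delta_I=\tilde{\mathbf h}_I-\tilde{\mathbf h}_{I'}-\tilde{\mathbf h}_{I''},\qquad\omega_I(u)=\mathbf 1_I(u)\Big(2^{-k}+\frac1{1+(u-z_I)^2}\Big).$$
For every $\theta$ and $Y$,
$$\mathbf h_{\mathbb R}(Y)=\sum_{k=0}^K\sum_{I\in\mathcal I_k}\Delta_I(Y)+\mathbf r(Y),\qquad\text{where }\ \mathbf r=\mathbf h_{\mathbb R}-\sum_{I\in\mathcal I_K}\tilde{\mathbf h}_I. \tag{14}$$

Put $\alpha_I^2=\sum_i\|X_i\|_{\omega_I}^2$. For $k\ge1$, Lemma 7(b) with $Z=\{z_I\}$ and (13) give
$$|\Delta_I(Y)|_2\le2\alpha_I\|Y\|_{\omega_I}+3\cdot2^{-k}S_I\|Y_I\|\le5\alpha_I\|Y\|_{\omega_I}. \tag{15}$$
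The final bound also holds for $k=0$, by (13) and $0\le H_1(X,Y)\le2\|X\|\|Y\|$.

For $k\ge1$, each integer is the midpoint of an interval of $\mathcal I_k$ with probability $2^{-k}$. Each integer belongs to the set $Z$ of endpoints of $\mathcal I_K$ with probability $2^{-K}$. Since $\sum_{z\in\mathbb Z}(1+(u-z)^2)^{-1}\le C$, we have, for every $u$ and $0\le k\le K$,
$$\mathbb E_\theta\sum_{I\in\mathcal I_k}\omega_I(u)\le C2^{-k},\qquad\mathbb E_\theta\,\kappa_Z(u)\le C2^{-K}. \tag{16}$$

Lemma 7(b), (13), (16) and Cauchy–Schwarz give $\mathbb E_\theta|\mathbf r(Y)|_2\le C2^{-K}S\|Y\|$. Since $|\zeta|_2=\sqrt n$,
$$\mathbb E_\theta|\langle\zeta,\mathbf r(Y)\rangle|\le CS\|Y\|. \tag{17}$$

**Step 3: the signs.** As $Y$ varies, $\Delta_I(Y)$ takes at most $e^{C\mathcal E_k}$ values. Let $V_I$ be the maximum of $|\langle\zeta,\Delta\rangle|/|\Delta|_2$ over the nonzero values $\Delta$, or $0$ if there are none. The maximal inequality for subgaussian variables gives $\mathbb E_\zeta V_I^2\le C\mathcal E_k$.

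By (15), Cauchy–Schwarz over $(\theta,I)$, and (16),
$$\mathbb E_\theta\sum_{I\in\mathcal I_k}|\langle\zeta,\Delta_I(Y)\rangle|\le U_k\|Y\|,\qquad U_k:=C2^{-k/2}\Big(\mathbb E_\theta\sum_{I\in\mathcal I_k}V_I^2\alpha_I^2\Big)^{1/2}.$$
The variable $U_k$ does not depend on $Y$. Using (16) again,
$$\mathbb E_\zeta U_k^2\le C4^{-k}\mathcal E_kS^2=C(1+2^{-k}\Lambda)\Lambda^4S^2 .$$

Now average (14) over $\theta$. By (17), we may take $U=CS+\sum_{k\le K}U_k$. Its $L^2$ norm is at most
$$CS+C\Lambda^2S\sum_{k=0}^K\sqrt{1+2^{-k}\Lambda}\le C\Lambda^3S. \qquad∎$$

### 4.2 All scales

By continuity of $G$, it suffices to treat finite diagrams $X_i$ and $Y$. We may assume that some $X_i$ is nonempty.

Multiplying the heights of the $X_i$ by $\lambda$, the heights of $Y$ by $\lambda'$, and all positions by $\sqrt{\lambda\lambda'}$ multiplies every gain by $\lambda\lambda'$. So we may also assume that $R=1$ and $\sum_i\|X_i\|^2=n$.

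For $t\in2^{\mathbb Z}$, let $X^t$ consist of the points of $X$ with height in $[\sqrt t/(2n),\,n\sqrt t]$. Each height lies in at most $C\Lambda$ of these windows, so
$$\sum_t\|X^t\|^2\le C\Lambda\|X\|^2. \tag{18}$$

Delete from $X$ and $Y$ all points higher than $n\sqrt t$. By Lemma 7(a), this changes $H_t$ by at most $t$ per deleted point. After this deletion, every edge at a point lower than $\sqrt t/(2n)$ has gain less than $t$. So those points can be deleted with no further change.

The sum of all $t\in2^{\mathbb Z}$ with $n\sqrt t<a$ is at most $2a^2/n^2$. Hence (3) gives
$$\Big|G(X,Y)-\sum_tH_t(X^t,Y^t)\Big|\le\frac2{n^2}\big(\|X\|^2+\|Y\|^2\big).$$
Summed over $X=X_1,\dots,X_n$, these errors are at most $4/n$.

Dilating the plane by $t^{-1/2}$ makes $X_i^t$ and $Y^t$ moderate, and $H_t(X,Y)=tH_1(X/\sqrt t,Y/\sqrt t)$. Proposition 11 therefore gives variables $U^{(t)}$, not depending on $Y$, with
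$$\Big|\sum_i\zeta_iH_t(X_i^t,Y^t)\Big|\le U^{(t)}\|Y^t\|,\qquad\mathbb E(U^{(t)})^2\le C\Lambda^6\sum_i\|X_i^t\|^2 .$$
By Cauchy–Schwarz in $t$, and (18) applied to $Y$ and to each $X_i$,
$$\mathbb E\sup_{\|Y\|\le1}\Big|\sum_i\zeta_iG(X_i,Y)\Big|\le\frac4n+(C\Lambda)^{1/2}\Big(\sum_t\mathbb E(U^{(t)})^2\Big)^{1/2}\le C\Lambda^4\sqrt n. \qquad∎$$

## 5. Proof of Theorem 1

Put
$$\Omega_n(R)=\sup_{\|Y\|\le R}\Big|\frac1n\sum_iG(X_i,Y)-\mathbb E\,G(X,Y)\Big| .$$
This is measurable, by separability and continuity. Symmetrization, Theorem 5 and Jensen's inequality give
$$\mathbb E\,\Omega_n(R)\le CR\sigma\Lambda^4/\sqrt n. \tag{19}$$

By (2), $F(Y)-F(\emptyset)\ge\|Y\|^2-2\sigma\|Y\|$. So $F^*$ is the infimum of $F$ over the ball $\|Y\|\le2\sigma$. The same argument shows that every minimizer of $F_n$ has norm at most $2\bar\sigma_n$.

If $\|Y\|,\|Y'\|\le R$, then (2) gives
$$F(Y)-F(Y')\le F_n(Y)-F_n(Y')+2\Omega_n(R).$$
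Therefore, for $R\ge2\sigma$ and $\|Y\|\le R$,
$$F(Y)-F^*\le F_n(Y)-F_n^*+2\Omega_n(R). \tag{20}$$

Now let $\|Y\|\le2\bar\sigma_n$. If $\bar\sigma_n\le2\sigma$, apply (20) with $R=4\sigma$. Otherwise $\bar\sigma_n-\mathbb E\bar\sigma_n\ge\bar\sigma_n/2$, and
$$F(Y)\le\sigma^2+4\bar\sigma_n^2\le17(\bar\sigma_n-\mathbb E\bar\sigma_n)^2 .$$
So (1) holds with
$$\Xi_n=2\Omega_n(4\sigma)+17(\bar\sigma_n-\mathbb E\bar\sigma_n)^2 .$$
The first term is controlled by (19). The second has expectation at most $17\sigma^2/n$.

If $\|X\|\le R$ almost surely, then (20) shows that (1) also holds with $\Xi_n=2\Omega_n(2R)$. Changing one sample changes $\Omega_n(2R)$ by at most $4R^2/n$. The bounded differences inequality and (19) give the last assertion. ∎

## 6. Proof of Theorem 2

In this section constants may depend on $q$ and $M$. Diagrams in $\mathcal K_{q,M}$ have norm at most $\sqrt M$. Put $R=2\sqrt M$. By (20), it suffices to prove $\mathbb E\,\Omega_n(R)\le C/\sqrt n$.

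The class $\mathcal G=\{G(\cdot,Y):\|Y\|\le R\}$ is uniformly bounded on $\mathcal K_{q,M}$. Let $\mathcal P(\epsilon)$ be the supremum of its $\epsilon$-packing numbers in $L^2(P)$, over finitely supported probability measures $P$ on $\mathcal K_{q,M}$. The entropy integral bound [13, Theorem 2.14.1] gives
$$\mathbb E\,\Omega_n(R)\le\frac C{\sqrt n}\int_0^1\sqrt{1+\log\mathcal P(\epsilon)}\,d\epsilon .$$
Put $\gamma=(2-q)/8$. We show that $\log\mathcal P(\epsilon)\le C\epsilon^{-2+\gamma/2}$ for $0<\epsilon\le1$, which makes the integral finite.

**Subsampling.** We use Dudley's subsampling argument. Suppose $m\ge2$ functions in $\mathcal G$ are $\epsilon$-separated in some $L^2(P)$. Put
$$N=\lceil C_2\epsilon^{-4}\log m\rceil,$$
with $C_2$ large. By Hoeffding's inequality and a union bound over pairs, there are $X_1,\dots,X_N\in\mathcal K_{q,M}$ on which these functions are more than $\epsilon/2$ apart in the norm $N^{-1/2}|\cdot|_2$. By continuity, we may assume all the diagrams involved are finite. All nets below refer to this norm.

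**Decomposition.** Put $h=\epsilon^{1/4}$ and $t=\epsilon h^2/(20M)$. For $X\in\mathcal K_{q,M}$, let $X^\flat$ consist of the points of height at most $h$. Then
$$|X\setminus X^\flat|\le Mh^{-2},\qquad\|X^\flat\|^2\le Mh^{2-q}.$$
By (3) and Lemma 7(a), deleting one point changes $G-G_t$ by at most $t$. Hence
$$\Big|G(X_i,Y)-\big[G(X_i^\flat,Y)+G_t(X_i,Y)-G_t(X_i^\flat,Y)\big]\Big|\le\epsilon/20. \tag{21}$$

**The first term in brackets.** Let $\mathcal V=\{(G(X_i^\flat,Y))_{i\le N}:\|Y\|\le R\}$. By Theorem 5,
$$\mathbb E\sup_{\mathbf v\in\mathcal V}|\langle\zeta,\mathbf v\rangle|\le C\sqrt N\,h^{1-q/2}(\log N)^4 .$$
By the contraction principle, replacing the signs by a standard Gaussian vector $\mathbf g$ costs a factor of at most $C\sqrt{\log N}$. Sudakov's inequality [12, Theorem 3.18] says that an $(\epsilon/20)$-separated subset of $\mathcal V$ of size $k$ satisfies
$$\epsilon\sqrt{N\log k}\le C\,\mathbb E\sup_{\mathbf v\in\mathcal V}\langle\mathbf g,\mathbf v\rangle .$$
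So $\mathcal V$ has an $(\epsilon/20)$-net of log-cardinality at most $C\epsilon^{-2}h^{2-q}(\log N)^9$.

**The other two terms.** Points of $Y$ with position outside $[-\sqrt{2R},\,1+\sqrt{2R}]$ have only negative gains, so we discard them. Now dilate by $t^{-1/2}$. The remaining positions lie in an interval of length $L=C\epsilon^{-3/4}$. If $C_2$ is large enough, then $L\le N$ and all heights are at most $N$. Points of $Y$ lower than $1/(2N)$ then do not affect $G_1$, so we discard them too.

Apply Lemma 10 with $N$ in place of $n$, with $A=R/\sqrt t$, and with accuracy $\epsilon/(20M)\ge1/N$. Undoing the dilation gives an $(\epsilon/20)$-net for each of the two $G_t$ terms. These nets have log-cardinality at most $C\epsilon^{-7/4}(\log N)^5$.

**Conclusion.** By (21), the three nets combine into an $(\epsilon/5)$-net for our $m$ functions. Distinct functions have distinct approximants, so
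$$\log m\le C\epsilon^{-2+\gamma}(\log N)^9 .$$
For every $\beta>0$ we have $(\log N)^9\le C_\beta(\epsilon^{-4}\log m)^\beta$. Taking $\beta$ small enough in terms of $\gamma$ gives $\log m\le C\epsilon^{-2+\gamma/2}$. ∎

## 7. Proof of Theorem 3

We use Le Cam's two-point method, with two laws on opposite sides of a tie. Let $A=\{(0,1)\}$ and $B=\{(1,1)\}$, and put
$$\rho_p=p\,\delta_A+p\,\delta_B+(1-2p)\,\delta_\emptyset .$$
Its Fréchet function is
$$F_p(Y)=2p+\|Y\|^2-pG(A,Y)-pG(B,Y).$$
Each of $G(A,Y)$ and $G(B,Y)$, if positive, is attained at a single point of $Y$. Call $Y$ *merged* if both are positive and one point attains both.

If $Y$ is merged at the point $(v,b)$, then
$$F_p(Y)\ge2p+b^2-4pb+p\big(v^2+(1-v)^2\big)\ge2p-4p^2+p/2 .$$
Equality forces $Y=\{(1/2,2p)\}$, and this diagram has value at most the right-hand side.

If $Y$ is not merged, then $b^2-2pb\ge-p^2$ gives
$$F_p(Y)\ge2p-2p^2 .$$
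Equality forces $Y=\{(0,p),(1,p)\}$, and this diagram has value at most the right-hand side.

The first bound minus the second equals $2p(\frac14-p)$. Put $\gamma=1/(16\sqrt n)$, $p_\pm=\frac14\pm\gamma$ and $\rho_\pm=\rho_{p_\pm}$. The unique Fréchet means are then
$$Y_+=\{(1/2,\,2p_+)\},\qquad Y_-=\{(0,p_-),(1,p_-)\}.$$

A merged diagram has excess risk at least $\gamma/4$ under $\rho_-$. Any other diagram has excess risk at least $\gamma/4$ under $\rho_+$. Both gains between $Y_+$ and $Y_-$ equal $4p_+p_--\frac14<0$, so $d(Y_+,Y_-)\ge\|Y_+\|\ge\frac12$. Thus, for every $Y$, the two excess risks sum to at least $\gamma/4$, and the distances to $Y_+$ and $Y_-$ sum to at least $1/2$.

Next,
$$\mathrm{KL}(\rho_+\|\rho_-)\le\chi^2(\rho_+\|\rho_-)=\frac{8\gamma^2}{p_-}+\frac{16\gamma^2}{1-2p_-}\le75\gamma^2\le\frac1{3n}.$$
By Pinsker's inequality, the laws of the two samples are at total variation distance less than $1/2$. Hence, if two nonnegative losses always sum to at least $\ell$, one of the two expected losses is at least $\ell/4$. Taking $\ell=\gamma/4$ and $\ell=1/2$ proves the theorem. ∎

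## 8. Proof of Theorem 4

A *grouping* $\Gamma$ is a partition of the points of $Z_1,\dots,Z_m$ into groups, each containing at most one point of each diagram (compare [1, 3]). There are finitely many groupings.

Let $p$ be a probability vector with positive entries, and let $F_p$ be the Fréchet function of $\sum_ip_i\delta_{Z_i}$. For a group $\{(u_i,a_i):i\in S\}$, put $a_i=0$ for $i\notin S$, and put $P=\sum_{i\in S}p_i$. Matching this group to a point $(v,b)$ costs
$$\sum_{i\in S}p_i(u_i-v)^2+\sum_{i=1}^mp_i(a_i-b)^2 .$$
The unique minimizer is
$$v=P^{-1}\sum_{i\in S}p_iu_i,\qquad b=\sum_ip_ia_i .$$
Write the two sums at this minimizer as $PU$ and $B$. Let $Y_\Gamma(p)$ be the diagram of these minimizers, and let $V_\Gamma(p)$ be the sum of $PU+B$ over the groups. Then $F_p(Y_\Gamma(p))\le V_\Gamma(p)$.

Conversely, take any $Y$ and optimal matchings from $Y$ to each $Z_i$, which exist by [1, Proposition 2.3]. Group the points of the $Z_i$ by their partner in $Y$, and make each unmatched point a singleton. The resulting grouping satisfies $F_p(Y)\ge V_\Gamma(p)$, with equality only if $Y=Y_\Gamma(p)$. So the Fréchet means are exactly the diagrams $Y_\Gamma(p)$ for which $\Gamma$ minimizes $V_\Gamma(p)$.

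Now let $p$ be uniform, and let $\hat p$ be the vector of empirical frequencies. Put $\epsilon^2=3m\log(2m/\delta)/n$, and choose $n_0$ so that $\epsilon\le1/2$. By the multiplicative Chernoff bound, with probability at least $1-\delta$,
$$|\hat p_i-p_i|\le\epsilon p_i\qquad\text{for all }i .$$
The finitely many functions $V_\Gamma$ are continuous. So, after increasing $n_0$, on this event every grouping that is optimal for $\hat p$ is also optimal for $p$.

Fix such a grouping and one of its groups. Let $(v,b)$ and $(\hat v,\hat b)$ be its minimizers for $p$ and $\hat p$, and let $\hat P=\sum_{i\in S}\hat p_i\ge P/2$. Then
$$|\hat b-b|=\Big|\sum_i(\hat p_i-p_i)(a_i-b)\Big|\le\epsilon\sqrt B,\qquad|\hat v-v|=\frac1{\hat P}\Big|\sum_{i\in S}(\hat p_i-p_i)(u_i-v)\Big|\le2\epsilon\sqrt U .$$

The matchings induced by $\Gamma$ are optimal for $Y_\Gamma(p)$, so all their gains are nonnegative. That is, $(u_i-v)^2\le2a_ib$ for $i\in S$, which gives $U\le2b^2/P$. By Cauchy–Schwarz,
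$$B=\sum_ip_ia_i^2-b^2\ge(1-P)\,b^2/P .$$
Hence $U=PU+(1-P)U\le PU+2B$, and
$$(\hat v-v)^2+(\hat b-b)^2\le9\epsilon^2(PU+B).$$
Summing over the groups gives $d(Y_\Gamma(\hat p),Y_\Gamma(p))^2\le9\epsilon^2F^*$, which is the claim. ∎

The last estimate uses only that matched pairs have nonnegative gain. It therefore also applies to the pair of local minima constructed in [1, Theorem 4.1], and reduces the factor $m^2$ there to order $m$.

## 9. Open questions

We do not know whether Theorem 1 needs any logarithmic factor. We also do not know whether $\sigma^2=F(\emptyset)$ can be replaced there by the Fréchet variance $F^*$.
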